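\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sig}{\sigma}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\ $\Box$\medskip}
\renewcommand{\contentsname}{Content}

\begin{document}

\begin{center}
{\bf\Large Parabolic Flows between Two Energy Surfaces\\[1ex]
with Applications to Linking Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip15pt

\begin{center}
\begin{minipage}{13.5cm}
\centerline{\large\bf Abstract}\vskip8pt
We prove that the parabolic flow of a superlinear elliptic problem cannot explode between two energy surfaces, assuming only subcritical growth and the Ambrosetti--Rabinowitz inequality. The domain is an arbitrary open set. The nonlinearity may be indefinite, vector valued and merely measurable in $x$, and need not be comparable to a power. As consequences we obtain blow-up of the energy, continuity of the blow-up time, a bound for global solutions in terms of their initial energy alone, and the compactness hypotheses of the linking theory for semiflows, all in the full subcritical range.

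\smallskip
For the equation $u_t=\Delta u+|u|^{p-1}u$ with critical or supercritical $p$, explosion at bounded energy can occur. We show that the energy norm nevertheless stays bounded. This holds for all solutions on $\R^n$ and on smooth bounded convex domains, and for nonnegative solutions on every open set.

\medskip
{\bf 2020 MSC:} 35K58, 35B45, 35B44, 37B25, 58E05.

\medskip
{\bf Running Head:} Parabolic Flows between Energy Surfaces.
\end{minipage}
\end{center}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Minimax methods find critical points by pushing a linking set down along a descending flow. For the energy
$$
J(u)=\int_\W\Big(\frac12|\nabla u|^2-F(x,u)\Big)dx
$$
the most natural choice is the {\em parabolic flow}, generated by
\begin{equation}\label{eq}
u_t=\Delta u+f(x,u)\ \mbox{ in }\W,\qquad u=0\ \mbox{ on }\partial\W,
\end{equation}
where $f=\partial_uF$. It is smoothing and, for scalar equations, order preserving. Its drawback is that solutions may explode in finite time. An explosion is harmless if the energy has already fallen below the levels of interest. The basic question is therefore whether a solution can become large while its energy stays between two fixed levels.

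For Palais--Smale sequences the corresponding question is settled by the two hypotheses of Ambrosetti and Rabinowitz \cite{AR}: subcritical growth, and the inequality $uf\geq\mu F$ with $\mu>2$. For the flow, the answer under these hypotheses has been missing. Chang \cite{Chang} took it as an assumption that the energy tends to $-\infty$ along exploding solutions. Li, Shi and Song \cite{LSS} developed a linking theory for local semiflows which tolerates explosions. In exchange they need {\em stability at infinity}, and they verified it for growth exponents $p<\min\{2,n/(n-2)\}$.

The same question underlies the theory of a priori bounds for \eqref{eq}. Let $p_S=(n+2)/(n-2)$ if $n\geq3$, and $p_S=\infty$ otherwise. For $p<p_S$ it is classical that each individual global solution is bounded \cite{CL,Fila}, but bounds that are uniform in the initial data are harder. For $f=|u|^{p-1}u$ they were obtained by Cazenave and Lions \cite{CL} when $(3n-4)p<3n+8$, by Giga \cite{Giga} for positive solutions and $p<p_S$, and by Quittner \cite{Q99} for all solutions and $p<p_S$.

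The closest earlier work is Quittner's paper \cite{Q03}, which also proves blow-up of the energy and continuity of the blow-up time. There $f$ lies between two powers whose exponents, beyond the Cazenave--Lions range, must be sufficiently close. Indefinite nonlinearities were treated in \cite{ABKQ} under further restrictions. The Liouville theorem of \cite{Q21} applies to positive solutions and power-like $f$. See \cite{QS} for a survey and \cite{QS25,QS26} for recent developments. To our knowledge, none of the existing results covers the whole Ambrosetti--Rabinowitz class.

In this paper we show that the two hypotheses of \cite{AR} suffice. Let us describe the results precisely. Let $\W$ be any open subset of $\R^n$, and let $u$ take values in $\R^m$. The function $F(x,s)$ is measurable in $x$ and $C^1$ in $s\in\R^m$, with $F(x,0)=0$ and $f=\nabla_sF$. We assume that there are $p>1$, $\mu>2$, $\Lambda>0$ and $0\leq b\in L^2(\W)\cap L^\infty(\W)$ such that
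\begin{enumerate}
\item[(F1)] $|f(x,s)|\leq b(x)+\Lambda(|s|+|s|^p)$;
\item[(F2)] $s\cdot f(x,s)\geq\mu F(x,s)-\Lambda|s|^2-b(x)^2$.
\end{enumerate}
No sign condition is imposed on $F$. We write $|\cdot|_q$ for the norm of $L^q(\W)$ and $\|\cdot\|$ for the full norm of $V=H_0^1(\W;\R^m)$.

\begin{theorem}\label{t1}
Assume $(F1)$ and $(F2)$ with $p<p_S$. There is $\alpha\in(0,\frac1{p-1})$, and for every $M>0$ there is $C>0$, with the following property. If $u$ is a solution of \eqref{eq} on $[0,T]$, $T\leq1$, and
$$
J(u(0))-J(u(T))\leq M,\qquad \min_{0\leq t\leq T}\|u(t)\|\leq M,
$$
then
$$
\|u(t)\|\leq C\quad(0\leq t\leq T),\qquad |u(t)|_\infty\leq Ct^{-\alpha}\quad(0<t\leq T).
$$
The constant $C$ is polynomial in $M$ and depends otherwise only on $n,m,p,\mu,\Lambda$, $|b|_2$ and $|b|_\infty$.
\end{theorem}

The estimate runs both forward and backward in time. Neither hypothesis can be dropped. For $p=p_S$ there are solutions that become unbounded at bounded energy, in finite time \cite{Sch} and in infinite time \cite{CDM}. Section \ref{sex} shows that (F2) cannot be replaced even by two-sided bounds with the same subcritical power.

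To speak of a flow we add the Lipschitz condition
\begin{enumerate}
\item[(F3)] $|f(x,s)-f(x,s')|\leq\Lambda(1+|s|^{p-1}+|s'|^{p-1})|s-s'|$.
\end{enumerate}
Then \eqref{eq} generates a local semiflow $G$ on $V$, and we denote by $T_v$ the escape time of $v$. Statements that are uniform in time use the inequality by which one bounds Palais--Smale sequences:
\begin{enumerate}
\item[(F4)] $\mu J(v)-J'(v)v\geq c_0\|v\|^2-C_0$ for all $v\in V$, with $c_0>0$ and $C_0\geq0$.
\end{enumerate}
Both (F2) and (F4) hold in each of the following cases:
\begin{itemize}
\item $\W$ is bounded, (F1) holds, and $s\cdot f\geq\mu F$ for large $|s|$;
\item $f=-a(x)s+g(x,s)$, where $0<a_0\leq a\leq a_1$ and $g$ satisfies the Ambrosetti--Rabinowitz inequality for all $s$;
\item $f=\lambda s+a(x)|s|^{p-1}s$, where $a\in L^\infty(\W)$ is arbitrary and $\lambda$ lies below the Dirichlet spectrum of $-\Delta$.
\end{itemize}

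\begin{theorem}\label{t2}
Assume $(F1)$--$(F3)$ with $p<p_S$.
\begin{enumerate}
\item[$(1)$] If $T_v<\infty$, then $J(G(t)v)\to-\infty$ as $t\to T_v$.
\item[$(2)$] The map $v\mapsto T_v$ is continuous from $V$ to $(0,\infty]$.
\end{enumerate}
If $(F4)$ also holds, then the following assertions are true for every $c>0$.
\begin{enumerate}
\item[$(3)$] There is $C>0$ such that $T_v=\infty$ and $J(v)\leq c$ imply $\|G(t)v\|\leq C$ for $t\geq0$ and $|G(t)v|_\infty\leq C$ for $t\geq1$.
\item[$(4)$] $G$ is stable at infinity in the strip $J_{-c}^{\,c}=\{v\in V:|J(v)|\leq c\}$.
\item[$(5)$] If $\W$ is bounded, then $J_{-c}^{\,c}$ is strongly admissible.
\end{enumerate}
\end{theorem}

Thus Chang's assumption is always satisfied. For bounded weights, assertion (4) extends \cite[Lemma 7.3]{LSS} to all subcritical exponents. Assertion (5) is the dynamical counterpart of the Palais--Smale condition, and is the strongest compactness hypothesis used in \cite{LSS}.

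For $p\geq p_S$ one cannot expect an $L^\infty$ bound, but one can still ask whether the energy controls its two parts separately. The bootstrap method of \cite{Q99} reaches $L^q$ only for $q<p+1$. For the critical exponent, bounds for global solutions were studied by Ishiwata \cite{Ish}, and boundedness of $|\nabla u|_2$ is the usual hypothesis in the analysis of bubbling \cite{Ary}. We prove the endpoint estimate.

\begin{theorem}\label{t3}
Let $m=1$ and $f=|u|^{p-1}u$. Let $u$ be a solution of \eqref{eq} on $[0,T]$, and set $D=J(u(0))-J(u(T))$.
\begin{enumerate}
\item[$(1)$] Suppose $n\geq3$, $p\geq p_S$, and $\W$ is $\R^n$ or a smooth bounded convex domain. If $\|u(0)\|\leq M$ and $T\geq1/M$, then
$$
|\nabla u(T)|_2^2+|u(T)|_{p+1}^{p+1}\leq C(n,p,M)\,(1+D).
$$
\item[$(2)$] Suppose $u\geq0$. Then for every $p>1$ and every open set $\W$,
$$
|\nabla u(T)|_2^2+|u(T)|_{p+1}^{p+1}\leq C(p)\big(|\nabla u(0)|_2^2+|u(0)|_{p+1}^{p+1}+D\big).
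$$
\end{enumerate}
If $u$ extends to a global solution, then $D\leq\frac12|\nabla u(0)|_2^2$.
\end{theorem}

The proof of Theorem \ref{t1} treats $u$ as an approximate steady state on every scale. During a time $r^2$, the change of the energy in a ball of radius $r$ is controlled by the total dissipation $D$. Every subinterval of length $\theta^2r^2$ contains an instant at which $u_t$ is small enough for (F2) to turn local energy into a local $H^1$ bound. Passing from $r$ to $\theta r$ then costs, for $n\geq3$, essentially a factor {\em independent of $\theta$}, plus an additive error $C(\theta)D$. Hence the local energy grows more slowly than any power of $1/r$, whereas a subcritical singularity requires a definite power.

Several ingredients are borrowed. Localized energies appear in \cite{GK,GMS}, the energy flux is estimated as in \cite{GS}, the iteration is of Campanato type, and Morrey norms were used for the supercritical heat equation in \cite{BS,Sou}. Theorem \ref{t3} rests on a different argument, a square function estimate combined with inequalities of Weissler \cite{Wei} and of Giga and Kohn \cite{GK}.

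\section{Preliminaries}

\subsection{Mathematical setting}

Functions on $\W$ are extended by zero to $\R^n$. Let $A$ be the operator $-\Delta$ with form domain $V$, and let $P_\sig=e^{-\sig A}$. We reserve $e^{\sig\Delta}$ for the heat semigroup on $\R^n$. The semigroup $P_\sig$ preserves positivity, and
\begin{equation}\label{dom}
|P_\sig v|\leq e^{\sig\Delta}|v|\quad\mbox{pointwise};
\end{equation}
see \cite{Dav}.

\begin{definition}
Assume $(F1)$. A solution of \eqref{eq} on $[0,T]$ is a function $u\in C([0,T];V\cap L^{p+1})$ which belongs to $L^\infty(\W\times(\tau,T))\cap H^1(\tau,T;L^2)$ for each $\tau\in(0,T)$ and satisfies \eqref{eq} in $V'$ for a.e. $t$.
\end{definition}

For a smooth function $\vp$ that is bounded together with its gradient, put
$$
e_\vp(t)=\int\vp^2\Big(\frac12|\nabla u|^2-F(x,u)\Big)dx.
$$

\begin{lemma}\label{lid}
The function $e_\vp$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$. For a.e. $t$,
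\begin{align}
e_\vp'&=-\int\vp^2|u_t|^2-2\int\vp\,u_t\cdot(\nabla\vp\cdot\nabla u),\label{id1}\\
\int\vp^2u\cdot u_t&=-\int\vp^2|\nabla u|^2-2\int\vp\,u\cdot(\nabla\vp\cdot\nabla u)+\int\vp^2u\cdot f(x,u).\label{id2}
\end{align}
The exceptional set in \eqref{id2} does not depend on $\vp$.
\end{lemma}

\pf Continuity follows from (F1), and \eqref{id2} is the equation tested with $\vp^2u$. On $(\tau,T)$ both $f(x,u)$ and $\Delta u$ belong to $L^2(\tau,T;L^2)$. If $u^h$ is a mollification of $u$ in time, then $u_t^h\in V$ and
$$
\frac{d}{dt}\,\frac12\int\vp^2|\nabla u^h|^2=-\int\vp^2u_t^h\cdot\Delta u^h-2\int\vp\,u_t^h\cdot(\nabla\vp\cdot\nabla u^h).
$$
Integrate in time, let $h\to0$, and apply the chain rule to $F(x,u)$. This gives \eqref{id1}.\eop

Taking $\vp=1$ we obtain
\begin{equation}\label{D}
D:=J(u(0))-J(u(T))=\int_0^T|u_t|_2^2\,dt,\qquad |u(t)-u(s)|_2^2\leq|t-s|\,D.
\end{equation}

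\subsection{The parabolic flow}

Assume (F1) and (F3) with $p<p_S$. By the Gagliardo--Nirenberg inequality, $D((1+A)^{\vartheta/2})\subset L^{p+1}$ for some $\vartheta<1$. Hence $v\mapsto f(\cdot,v)$ maps $V$ into the dual of this space and is Lipschitz on bounded sets. The standard theory \cite[Chap.~3]{Hen} yields a local semiflow $G$ on $V$. Thus $\{(t,v):t<T_v\}$ is open, $G$ is continuous on it, and $G(t)v$ is unbounded in $V$ if $T_v<\infty$.

On compact time intervals $|u|^{p-1}$ is bounded in $L^{(p+1)/(p-1)}$, and $(p+1)/(p-1)>n/2$. The usual bootstrap based on \eqref{dom} therefore makes $u$ bounded for positive times. By maximal regularity in $L^2$, the orbits of $G$ are solutions in the above sense.

We use two notions, from \cite{Ryb} and \cite{LSS} respectively.

\begin{definition}
A closed set $N\subset V$ is strongly admissible if
\begin{enumerate}
\item[$(1)$] $T_v=\infty$ whenever $G([0,T_v))v\subset N$; and
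\item[$(2)$] $G(t_k)v_k$ has a convergent subsequence whenever $t_k\to\infty$ and $G([0,t_k])v_k\subset N$.
\end{enumerate}
\end{definition}

\begin{definition}
$G$ is stable at infinity in $N$ if for every $R>0$ there is $R_1>0$ such that $\|v\|>R_1$ and $G([0,t])v\subset N$ imply $\|G(t)v\|>R$.
\end{definition}

\section{Local Energies and a Morrey Estimate}

In this section we assume (F2), and (F1) with an arbitrary $p>1$. The growth exponent plays no role in the estimates. Write $F^-=\max\{-F,0\}$.

\begin{theorem}\label{tm}
Let $0<\beta<\min\{n,2\}$. There is $C=C(n,m,\beta,\mu,\Lambda)$ such that every solution on $[0,T]$ with $T\leq1$ satisfies
$$
\int_{B(x_0,\rho)}|u(t)|^2dx\leq C\rho^\beta\Big(\|u(t_*)\|^2+\int F^-(x,u(t_*))\,dx+D+|b|_2^2\Big)
$$
for all $t,t_*\in[0,T]$, $x_0\in\R^n$ and $0<\rho\leq\sqrt T$.
\end{theorem}

\subsection{Estimates on one scale}

Fix $x_0$ and a number $\beta'$ with $\beta<\beta'<\min\{n,2\}$. Choose a smooth $\vp:\R^n\to[0,1]$ with $\vp=1$ on $B(0,1)$, support in $B(0,2)$, and $|\nabla\vp|\leq2$. For $0<r\leq1$ let $\vp_r(x)=\vp((x-x_0)/r)$. By (F2),
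$$
H:=u\cdot f(x,u)-\mu F(x,u)+\Lambda|u|^2+b^2\geq0.
$$
We follow three local quantities:
$$
e_r(t)=e_{\vp_r}(t),\qquad m_r(t)=\frac1{r^2}\int_{B(x_0,2r)}|u|^2,\qquad g_r(t)=\int\vp_r^2\big(|\nabla u|^2+H\big).
$$
Write $e_r^+=\max\{e_r,0\}$. In this section $C$ denotes constants depending only on $n,m,\beta,\beta',\mu$ and $\Lambda$.

\begin{lemma}\label{l31}
For a.e. $t$ and all $r\in(0,1]$,
\begin{align}
g_r&\leq C\big(e_r^++m_r+r^2|u_t|_2^2+|b|_2^2\big),\label{g}\\
e_r&\leq C\big(g_r+m_r+r^2|u_t|_2^2\big).\label{e}
\end{align}
\end{lemma}

\pf Let $\nu=\mu/2-1>0$. Inserting the definitions of $H$ and $e_r$ into \eqref{id2} gives
$$
\nu\int\vp_r^2|\nabla u|^2+\int\vp_r^2H=\mu e_r+\mathcal R+\int\vp_r^2(\Lambda|u|^2+b^2),
$$
where $\mathcal R=\int\vp_r^2u\cdot u_t+2\int\vp_r\,u\cdot(\nabla\vp_r\cdot\nabla u)$. By Young's inequality,
$$
|\mathcal R|\leq\frac\nu2\int\vp_r^2|\nabla u|^2+Cm_r+r^2|u_t|_2^2.
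$$
Since $0\leq\int\vp_r^2(\Lambda|u|^2+b^2)\leq\Lambda m_r+|b|_2^2$, both inequalities follow.\eop

Define
$$
Z_r(s)=e_r^+(s)+m_r(s)+D+|b|_2^2.
$$
The next lemma says that this quantity, known at one instant, controls the solution during a time $r^2$ in both directions.

\begin{lemma}\label{l32}
Let $I\subset[0,T]$ be a closed interval of length $r^2$, let $s\in I$, and put $Z=Z_r(s)$. Then $m_r(t)\leq2Z$ for all $t\in I$, and
\begin{equation}\label{gZ}
g_r(t)\leq C\big(Z+r^2|u_t(t)|_2^2\big)\quad\mbox{for a.e. }t\in I.
\end{equation}
\end{lemma}

\pf By \eqref{D}, $m_r(t)\leq2m_r(s)+2D\leq2Z$. Let
$$
X=\frac1{r^2}\int_I\int\vp_r^2|\nabla u|^2\,dx\,dt<\infty.
$$
Integrating \eqref{id1} between $s$ and $t$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eX}
e_r^+(t)\leq e_r^+(s)+D+4\sqrt{DX}\leq Z+4\sqrt{ZX},\qquad t\in I.
\end{equation}
Now average \eqref{g} over $I$. The mean of $r^2|u_t|_2^2$ is at most $D$, so $X\leq C(Z+\sqrt{ZX})$. Hence $X\leq CZ$. By \eqref{eX}, $e_r^+\leq CZ$ on $I$, and \eqref{gZ} follows from \eqref{g}.\eop

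\subsection{Passage to a smaller scale}

\begin{lemma}\label{l33}
There is a constant $C_*$, independent of $\theta$, with the following property. Let $I$ and $s$ be as in Lemma \ref{l32} and let $0<\theta\leq1/2$. Then every interval $I'\subset I$ of length $(\theta r)^2$ contains a time $s'$ such that
$$
Z_{\theta r}(s')\leq C_*\theta^{\beta'-2}\big(Z_r(s)+\theta^{-2}D\big).
$$
\end{lemma}

\pf Put $W=Z_r(s)+\theta^{-2}D$. By \eqref{D}, the set of $t\in I'$ with $|u_t(t)|_2^2\leq D/(\theta r)^2$ has positive measure. Choose $s'$ in this set such that \eqref{e} and \eqref{gZ} hold at $s'$. Then $g_r(s')\leq CW$, and so $w=\vp_ru(s')$ satisfies
$$
\int|\nabla w|^2\leq2g_r(s')+8m_r(s')\leq CW.
$$

Let $q=2n/(n-\beta')$, which is a finite subcritical Sobolev exponent. We have $w\in H_0^1(B(x_0,2r))$, and $w=u(s')$ on $B(x_0,2\theta r)$. The H\"older and Sobolev inequalities give
$$
\int_{B(x_0,2\theta r)}|u(s')|^2\leq C(\theta r)^{\beta'}|w|_q^2\leq C(\theta r)^{\beta'}r^{2-\beta'}W.
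$$
Thus $m_{\theta r}(s')\leq C\theta^{\beta'-2}W$.

Finally, $\vp_{\theta r}\leq\vp_r$ and $H\geq0$, so $g_{\theta r}\leq g_r$. Applying \eqref{e} at the radius $\theta r$ yields
$$
e_{\theta r}(s')\leq C\big(g_r(s')+m_{\theta r}(s')+D\big)\leq C\theta^{\beta'-2}W.
$$
Since $D+|b|_2^2\leq W$, the lemma follows.\eop

\subsection{The proof of Theorem \ref{tm}}

Fix $\theta\in(0,1/2]$ so small that $C_*\theta^{\beta'-\beta}\leq1/2$, and set $r_j=\theta^j\sqrt T$. Given $t$, choose closed intervals $[0,T]=I_0\supset I_1\supset\cdots$ with $t\in I_j$ and $|I_j|=r_j^2$. Start with $s_0=t_*$, and use Lemma \ref{l33} to select $s_j\in I_j$ successively. The numbers $Y_j=r_j^{2-\beta}Z_{r_j}(s_j)$ satisfy
$$
Y_{j+1}\leq C_*\theta^{\beta'-\beta}\big(Y_j+\theta^{-2}D\big)\leq\frac12\big(Y_j+\theta^{-2}D\big).
$$
Therefore $Y_j\leq\max\{Y_0,\theta^{-2}D\}$ for all $j$.

By H\"older's inequality and the embedding $H^1(\R^n)\subset L^{2n/(n-\beta)}(\R^n)$,
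$$
Y_0\leq C\Big(\|u(t_*)\|^2+\int F^-(x,u(t_*))\,dx+D+|b|_2^2\Big).
$$
If $r_{j+1}<\rho\leq r_j$, Lemma \ref{l32} gives
$$
\int_{B(x_0,\rho)}|u(t)|^2\leq r_j^2m_{r_j}(t)\leq2r_j^\beta Y_j\leq2\theta^{-\beta}\rho^\beta Y_j.
$$
This proves the theorem.\eop

\section{Subcritical Flows between Two Energy Surfaces}

Now let $p<p_S$. We can then fix $\beta\in(0,\min\{n,2\})$ such that
$$
\alpha:=\frac{n-\beta}4\quad\mbox{satisfies}\quad\alpha(p-1)<1.
$$
Constants in this section may also depend on $p$, $|b|_2$ and $|b|_\infty$.

\subsection{From the Morrey estimate to a uniform bound}

\begin{lemma}\label{l41}
Let $u$ be a solution on $[0,T]$, $T\leq1$, and let $K\geq1$. Suppose that
$\int_{B(x_0,\rho)}|u(t)|^2\leq K\rho^\beta$ for all $t$, $x_0$ and $\rho\leq\sqrt T$. Then
$$
|u(t)|_\infty\leq C\Big(K^{1/2}t^{-\alpha}+K^{\frac1{2(1-\alpha(p-1))}}\Big),\qquad0<t\leq T.
$$
\end{lemma}

\pf Cover $\R^n$ by balls of radius $\sqrt\sig$ centered on a lattice of comparable mesh. This gives
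\begin{equation}\label{heat}
e^{\sig\Delta}|u(s)|\leq\big(e^{\sig\Delta}|u(s)|^2\big)^{1/2}\leq CK^{1/2}\sig^{-\alpha},\qquad0<\sig\leq T.
\end{equation}
By (F1), $|f(x,u)|\le\Lambda_1+k(t)|u|$, where $\Lambda_1=|b|_\infty+2\Lambda$ and $k(t)=\Lambda_1|u(t)|_\infty^{p-1}$. Fix $0<s<t\leq T$, and let $\zeta(\tau)=|e^{(t-\tau)\Delta}|u(\tau)||_\infty$ for $s\leq\tau\leq t$. Duhamel's formula and \eqref{dom} imply
$$
\zeta(\tau)\leq\zeta(s)+\Lambda_1+\int_s^\tau k\,\zeta .
$$
By Gronwall's inequality and \eqref{heat},
\begin{equation}\label{gr}
|u(t)|_\infty\leq CK^{1/2}(t-s)^{-\alpha}\exp\Big(\int_s^tk\Big).
\end{equation}

As long as $\int_s^tk\leq1$, inserting \eqref{gr} into the definition of $k$ gives
$$
\int_s^tk\leq C_1K^{(p-1)/2}(t-s)^{1-\alpha(p-1)}.
$$
Let $\sig_0$ be the value of $t-s$ for which the right-hand side equals $1/2$. By continuity, $\int_s^tk\leq1/2$ whenever $t-s\leq\sig_0$. The lemma follows from \eqref{gr} with $t-s=\min\{t/2,\sig_0\}$.\eop

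\subsection{The proof of Theorem \ref{t1}}

Choose $t_*$ with $\|u(t_*)\|\leq M$. By (F1) and the Sobolev inequality,
$$
\int|F(x,u(t_*))|\,dx+|J(u(t_*))|\leq C(1+M)^{p+1}.
$$
Theorem \ref{tm} shows that Lemma \ref{l41} applies with $K=C(1+M)^{p+1}$. This proves the $L^\infty$ estimate. In particular, $\int_0^T|u|_\infty^{p-1}dt$ is bounded by a polynomial in $M$.

The function $\xi(t)=|u(t)|_{p+1}^{p+1}$ is continuous on $[0,T]$, and for a.e. $t$,
$$
|\xi'|\leq(p+1)\int|u|^p|u_t|\leq(p+1)\,|u|_\infty^{(p-1)/2}\,\xi^{1/2}\,|u_t|_2.
$$
Consequently
$$
\big|\xi(t)^{1/2}-\xi(t_*)^{1/2}\big|\leq\frac{p+1}2\Big(\int_0^T|u|_\infty^{p-1}dt\Big)^{1/2}D^{1/2}.
$$
So $\xi$ is bounded on $[0,T]$. By \eqref{D}, so is $|u|_2$, and hence so is $\int|F(x,u)|\,dx$. Finally,
$$
\frac12|\nabla u(t)|_2^2\leq J(u(t_*))+D+\int F(x,u(t))\,dx,
$$
which completes the proof.\eop

\subsection{The role of the Ambrosetti--Rabinowitz inequality}\label{sex}

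We construct a scalar nonlinearity that satisfies (F1) and $sf(x,s)\geq c|s|^{p+1}-C$ for the same $p<p_S$, and a solution that explodes at bounded energy.

Let $n\geq3$ and let $\W$ be the unit ball. Take $p<p_S$ so close to $p_S$ that $\gamma=2/(p-1)$ satisfies $\gamma<\min\{n-2,n/2\}$. Choose $\lambda\in(0,2)$ with $\lambda>\gamma+2-n/2$, and $k\geq1$ with $k(2-\lambda)>1$. For $0\leq t<1$ set
$$
\ve=(1-t)^k,\qquad w=(|x|^2+\ve)^{-\gamma/2},\qquad u=w-(1+\ve)^{-\gamma/2}.
$$
Then $u=0$ on $\partial\W$, and $w$ is comparable to $1+u$. Direct differentiation gives, in $\W$,
$$
\gamma(n-2-\gamma)w^p\leq-\Delta u\leq\gamma nw^p,\qquad 0<u_t\leq\frac\gamma2|\ve'|w^p.
$$
Since $u(x,\cdot)$ is strictly increasing, we may write $u_t-\Delta u=\Theta(x,u)(1+u)^p$, where $\Theta$ lies between two positive constants. Extend $\Theta(x,\cdot)$ continuously by constants outside the range of $u(x,\cdot)$. Put $f=\Theta(x,s)(1+s)^p$ for $s\geq0$, and $f=\Theta(x,0)(1-|s|^p)$ for $s<0$. Then $f$ has the stated bounds and $u$ solves \eqref{eq}.

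We have $\int_\W w^{2p}\leq\ve^{-\lambda}\int_\W|x|^{-2(\gamma+2-\lambda)}\leq C\ve^{-\lambda}$. Thus
$$
\int_0^1|u_t|_2^2\,dt\leq C\int_0^1(1-t)^{k(2-\lambda)-2}dt<\infty,
$$
and $J(u(t))$ remains bounded. On the other hand $\gamma(p+1)>n$, so $|u(t)|_{p+1}\to\infty$ as $t\to1$. Hence $\|u(t)\|\to\infty$.

\section{Linking Theorems for the Parabolic Flow}

\subsection{Escape times}

We use the concavity method of Levine \cite{Lev} in the following form.

\begin{lemma}\label{l51}
Let $u$ be a solution on $[0,T]$ with $u(0)\neq0$, and let $y=|u|_2^2$. Suppose that $X(t)=\mbox{\rm const}-J(u(t))$ satisfies $X(0)>0$ and $y'\geq2\kappa X$ for some $\kappa>2$. Then
$$
T\leq\frac{y(0)}{\kappa(\kappa-2)X(0)}.
$$
\end{lemma}

\pf Since $X'=|u_t|_2^2$, we have $yX'\geq(y'/2)^2\geq\frac\kappa2Xy'$. Thus $Xy^{-\kappa/2}$ is nondecreasing, and $y'\geq2\kappa X(0)(y/y(0))^{\kappa/2}$. Integration gives the bound.\eop

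In the rest of this section we assume (F1)--(F3) with $p<p_S$.

\begin{lemma}\label{l52}
For each $\delta>0$ there is $K>0$ such that $-J(w)\geq K(1+|w|_2^2)$ implies $T_w\leq\delta$.
\end{lemma}

\pf Let $\kappa=(\mu+2)/2$. We may assume $2\Lambda\delta\leq\mu-\kappa$. Suppose that $u(t)=G(t)w$ exists on $[0,\delta]$, and put $d(t)=J(w)-J(u(t))$. By \eqref{D}, $y=|u|_2^2\leq2|w|_2^2+2\delta d$. By \eqref{id2} and (F2),
$$
\frac12y'\geq-\mu J(u)-\Lambda y-|b|_2^2\geq\kappa d-\mu J(w)-2\Lambda|w|_2^2-|b|_2^2.
$$
If $(\mu-\kappa)K\geq2\Lambda+|b|_2^2$, the right-hand side is at least $-\kappa J(u)$. Lemma \ref{l51} with $X=-J(u)$ then gives $\delta\leq1/(\kappa(\kappa-2)K)$, which is false for large $K$.\eop

\begin{lemma}\label{l53}
Assume also $(F4)$, and let $c>0$. There is $C>0$ such that every solution on $[0,1]$ with $|J(u)|\leq c$ satisfies $\|u(t)\|\leq C$ and $|u(t)|_\infty\leq Ct^{-\alpha}$.
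\end{lemma}

\pf By \eqref{D} there is $t_*$ at which \eqref{id2} holds and $|u_t|_2^2\leq2c$. At this time $J'(u)u=-\int u\cdot u_t$, so (F4) gives
$$
c_0\|u(t_*)\|^2\leq\mu c+C_0+\sqrt{2c}\,\|u(t_*)\|.
$$
This bounds $\|u(t_*)\|$, and Theorem \ref{t1} applies.\eop

\subsection{The proof of Theorem \ref{t2}}

Write $u(t)=G(t)v$.

(1) Suppose $T_v<\infty$ and $J(u)$ is bounded below. Let $t_1=\max\{0,T_v-1\}$. Theorem \ref{t1}, applied on $[t_1,t]$ for every $t\in(t_1,T_v)$, shows that $u$ is bounded in $V$. This is impossible.

(2) Lower semicontinuity holds for every local semiflow. To prove upper semicontinuity, let $T_v<\infty$ and $\delta>0$. For $s<t<T_v$,
$$
|u(t)|_2^2\leq2|u(s)|_2^2+2(T_v-s)\big(J(u(s))-J(u(t))\big).
$$
Letting first $t\to T_v$ and then $s\to T_v$, and using (1), we find that
$$
(1+|u(t)|_2^2)/|J(u(t))|\to0\quad\mbox{as }t\to T_v.
$$
So for some $t<T_v$ the hypothesis of Lemma \ref{l52} holds at $w=G(t)v$ with strict inequality. It then holds at $G(t)v'$ for all $v'$ near $v$, and therefore $T_{v'}\leq T_v+\delta$.

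(3) By (F4), $\frac12(|u|_2^2)'=-J'(u)u\geq\mu(-J(u)-C_0/\mu)$. Lemma \ref{l51} shows that $J(u)\geq-C_0/\mu$ along every global solution. Now apply Lemma \ref{l53} on each interval $[t,t+1]$.

(4) Suppose $G([0,t])v\subset J_{-c}^{\,c}$ and $\|G(t)v\|\leq R$. If $t\geq1$, Lemma \ref{l53} bounds $\|v\|$ in terms of $c$. If $t<1$, Theorem \ref{t1} bounds $\|v\|$ in terms of $c$ and $R$.

(5) There is no explosion in $J_{-c}^{\,c}$, by (1). Let $t_k\to\infty$ and $G([0,t_k])v_k\subset J_{-c}^{\,c}$. By Lemma \ref{l53}, these solutions are uniformly bounded in $V\cap L^\infty$ on $[t_k-\frac12,t_k]$ for large $k$. The nonlinear terms are then bounded in $L^2$, and Duhamel's formula bounds $G(t_k)v_k$ in $D(A^{3/4})$. This space is compactly embedded in $V$ when $\W$ is bounded.\eop

\subsection{A minimax theorem}

The next result shows that every linking set carries a bounded orbit which never falls below the minimax level. The existence of a critical point on bounded domains is classical; the point here is the assertion on the flow.

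\begin{theorem}
Assume $(F1)$--$(F4)$ with $p<p_S$. Let $Q\subset V$ be compact, let $S\subset Q$ be nonempty and closed, and set $\Gamma=\{h\in C(Q,V):h|_S=\mbox{\rm id}\}$. Suppose that
$$
c:=\inf_{h\in\Gamma}\max_{h(Q)}J>\max_SJ.
$$
Then for every $h\in\Gamma$ there is $v\in h(Q)$ whose orbit is global, is bounded in $V$, and satisfies $J(G(t)v)\geq c$ for all $t\geq0$.

If $\W$ is bounded, the $\omega$-limit set of $v$ is a nonempty compact set of equilibria, and $c$ is a critical value.
\end{theorem}

\pf Suppose that for every $q\in Q$ the interval
$$
I(q)=\{t\in[0,T_{h(q)}):J(G(t)h(q))<c\}
$$
is nonempty. Choose $t_q\in I(q)$, with $t_q=0$ if $q\in S$. Each $q$ has a neighborhood $U_q$ such that $t_q\in I(q')$ for all $q'\in U_q$. For $q\notin S$ we take $U_q$ disjoint from $S$.

Let $\{\chi_i\}$ be a partition of unity subordinate to a finite subcover $\{U_{q_i}\}$, and put $\tau=\sum_it_{q_i}\chi_i$. Then $\tau$ is continuous, $\tau(q)\in I(q)$, and $\tau=0$ on $S$. The map $q\mapsto G(\tau(q))h(q)$ belongs to $\Gamma$, and $J<c$ on its image. This contradicts the definition of $c$.

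Hence $J(G(t)v)\geq c$ on $[0,T_v)$ for some $v\in h(Q)$. By Theorem \ref{t2} (1) and (3), this orbit is global and bounded.

If $\W$ is bounded, Theorem \ref{t2} (5) shows that its $\omega$-limit set is nonempty and compact. By \eqref{D} it consists of equilibria, whose energy lies in $[c,\max_{h(Q)}J]$. Taking a minimizing sequence of maps $h$, and applying (5) to the resulting equilibria, we obtain one at the level $c$.\eop

\section{Critical and Supercritical Exponents}

In this section $m=1$, $f(s)=|s|^{p-1}s$ and $a=1/(p-1)$. Replacing $u$ by $u(\cdot+\tau)$ and letting $\tau\to0$ at the end, we may assume that $u$ is bounded on $\W\times(0,T)$. We count time backward from $T$ and set
$$
v=u(T),\qquad U(\sig)=u(T-\sig),\qquad g(\sig)=f(U(\sig)),\qquad0<\sig\leq T.
$$
For a steady state one has $|v|_{p+1}^{p+1}=|\nabla v|_2^2$. Our aim is to recover one half of this identity at the single time $T$, with a constant close to $1$ and an error controlled by $D$.

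\subsection{A square function estimate}

Hardy's inequality and \eqref{D} give
\begin{equation}\label{hardy}
\int_0^T\sig^{-2}|U(\sig)-v|_2^2\,d\sig\leq\int_0^T\Big(\frac1\sig\int_{T-\sig}^T|u_t|_2\,dt\Big)^2d\sig\leq4D.
\end{equation}
Define $N\geq0$ by
$$
N^2=\int_0^T|P_{\sig/2}\,g(\sig)|_2^2\,d\sig.
$$

\begin{lemma}\label{l61}
We have $N\leq|\nabla v|_2+3\sqrt D$. Consequently, if
\begin{equation}\label{goal}
\lambda|v|_{p+1}^{p+1}\leq N^2+B
\end{equation}
for some $\lambda>2/(p+1)$ and $B\geq0$, then
$$
|\nabla v|_2^2+|v|_{p+1}^{p+1}\leq C(p,\lambda)\big(|\nabla u(0)|_2^2+D+B\big).
$$
\end{lemma}

\pf By the equation,
$$
P_{\sig/2}\,g(\sig)=AP_{\sig/2}v+P_{\sig/2}u_t(T-\sig)+AP_{\sig/2}(U(\sig)-v).
$$
The spectral theorem gives $\int_0^\infty|AP_{\sig/2}v|_2^2\,d\sig=|\nabla v|_2^2$, and shows that $AP_{\sig/2}$ has norm at most $1/\sig$ on $L^2$. Together with \eqref{hardy} this proves the first assertion.

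Thus $N^2\leq(1+\eta)|\nabla v|_2^2+C_\eta D$ for every $\eta>0$. Since $J(v)\leq J(u(0))$, we also have
$$
|\nabla v|_2^2\leq|\nabla u(0)|_2^2+\frac2{p+1}|v|_{p+1}^{p+1}.
$$
Insert both inequalities into \eqref{goal}, with $\eta$ so small that $2(1+\eta)/(p+1)<\lambda$.\eop

We shall also use the function
$$
z(x,\sig)=v(x)-\int_0^\sig(P_\rho\,g(\rho))(x)\,d\rho,
$$
which is Lipschitz in $\sig$. By Duhamel's formula, $z(\cdot,\sig)=P_\sig U(\sig)$.

\subsection{Nonnegative solutions}

\noindent{\bf Proof of Theorem \ref{t3} (2).} As in \cite{Wei}, Jensen's inequality gives $-\partial_\sig z=P_\sig(U^p)\geq z^p$. Hence $z(x,\sig)\leq((p-1)\sig)^{-a}$.

Fix $\ve\in(0,1/2)$. For $v(x)>0$ let $S(x)=\min\{T,a(\ve v(x))^{1-p}\}$. Then
\begin{equation}\label{zS}
z(x,S(x))\leq\ve v(x)+(P_Tu(0))(x).
\end{equation}
Put $d(x)=\int_0^Tu_t(x,t)^2dt$, so that $\int d=D$, and let
$$
E=\{x:\ v(x)>0,\ \ a\,d(x)\leq(\ve v(x))^{p+1}\}.
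$$
For $x\in E$ and $\sig\leq S(x)$ we have $|U(\sig)-v|^2\leq\sig d\leq\ve^2v^2$. So $g(\sig)\geq(1-\ve)^pv^p$ at such points.

Since $g\geq0$ and $P_\sig g\geq0$ everywhere,
\begin{align*}
N^2=\int_0^T\!\!\int_\W g\,P_\sig g\,dx\,d\sig&\geq(1-\ve)^p\int_Ev^p\big(v-z(x,S(x))\big)dx\\
&\geq(1-\ve)^p(1-2\ve)\int_Ev^{p+1}-C_\ve|u(0)|_{p+1}^{p+1}.
\end{align*}
The last step uses \eqref{zS} and Young's inequality. Outside $E$ we have $\int v^{p+1}\leq C_\ve D$.

This proves \eqref{goal} with $\lambda=(1-\ve)^p(1-2\ve)$ and $B=C_\ve(D+|u(0)|_{p+1}^{p+1})$. For small $\ve$, depending only on $p$, Lemma \ref{l61} applies.\eop

\subsection{Sign-changing solutions}

Without positivity, regions of much larger amplitude and opposite sign might cancel the contribution of $f(v)$. The following estimates of Giga and Kohn show that this effect is small.

\begin{lemma}\label{l62}
Under the hypotheses of Theorem \ref{t3} $(1)$ there is $L=L(n,p,M)$ such that, for all $x\in\W$ and $0<\sig\leq T$,
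\begin{align}
(e^{\sig\Delta}|U(\sig)|)(x)&\leq L\sig^{-a},\label{L1}\\
\int_\sig^T\rho^{a}\big(e^{\rho\Delta}|U(\rho)|^{p+1}\big)(x)\,d\rho&\leq L\sig^{-a}.\label{L2}
\end{align}
\end{lemma}

\pf Let $s=-\log\sig$, $w(y,s)=\sig^au(x+\sqrt\sig\,y,T-\sig)$ and $\varrho(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$. Define
$$
Y=\int w^2\varrho,\qquad W=\int|w|^{p+1}\varrho,\qquad\mathcal E=\frac12\int|\nabla w|^2\varrho+\frac a2Y-\frac W{p+1}.
$$
By \cite[Section 2]{GK}, $\mathcal E$ is nonincreasing in $s$ when $\W$ is $\R^n$ or a smooth convex domain, and
\begin{equation}\label{Y}
\frac12Y'=-2\mathcal E+\frac{p-1}{p+1}W.
\end{equation}
At the initial time $s_0=-\log T$,
$$
\mathcal E(s_0)\leq C\,T^{2a+1-n/2}\big(|\nabla u(0)|_2^2+T^{-1}|u(0)|_2^2\big).
$$
Since $p\geq p_S$ means $2a+1\leq n/2$, this is at most a constant $\mathcal E_0(n,p,M)$.

Jensen's inequality gives $W\geq Y^{(p+1)/2}$. As $Y$ is finite for all $s\geq s_0$, \eqref{Y} forces $\frac{p-1}{p+1}Y^{(p+1)/2}\leq2\mathcal E_0$. Now $Y=\sig^{2a}(e^{\sig\Delta}U(\sig)^2)(x)$, so \eqref{L1} follows.

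Integrating \eqref{Y}, we find that $\int_s^{s+1}W$ is uniformly bounded. The left-hand side of \eqref{L2} equals $\int_{s_0}^{-\log\sig}e^{as}W(s)\,ds$, and summing a geometric series gives \eqref{L2}.\eop

\noindent{\bf Proof of Theorem \ref{t3} (1).} Let $\ell(\sig)=\sig^{-a}$, so that $\ell^{p-1}=1/\sig$. Fix a small $\eta>0$, depending only on $p$. Two further parameters $\ve<1<K$ will be chosen below. Define
$$
h(x,\sig)=\begin{cases}f(v(x))&\mbox{if }\ve\ell(\sig)\leq|v(x)|\leq K\ell(\sig),\\0&\mbox{otherwise,}\end{cases}\qquad0<\sig<T.
$$
Thus $h$ vanishes unless $x\in E:=\{|v|>\ve\ell(T)\}$ and $\sig_-(x)\leq\sig\leq\sig_+(x)$, where
$$
\sig_-=(\ve/|v|)^{p-1},\qquad\sig_+=\min\{T,(K/|v|)^{p-1}\}.
$$
Put $\Phi=\int_E|v|^{p+1}$ and
$$
\mathcal A=\int_0^T\!\!\int_\W h\,P_\sig g\,dx\,d\sig,\qquad\mathcal B=\int_0^T\!\!\int_\W h\,P_\sig h\,dx\,d\sig=\int_0^T|P_{\sig/2}h|_2^2\,d\sig.
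$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{AB}
2\mathcal A\leq N^2+\mathcal B.
\end{equation}

{\bf Step 1.} A lower bound for $\mathcal A$.

By the definition of $z$,
$$
\mathcal A=\int_Ef(v)\big(z(x,\sig_-)-z(x,\sig_+)\big)dx.
$$
Let $Q(x)^2=\int_0^T|(P_\sig g)(x)|^2d\sig$. Then $|Q|_2\leq N$ and $|v-z(x,\sig_-)|\leq\sig_-^{1/2}Q$, whence
$$
\int_E|v|^p\,|v-z(x,\sig_-)|\leq\ve^{(p-1)/2}\,\Phi^{1/2}N.
$$
By \eqref{dom} and \eqref{L1}, $|z(x,\sig_+)|\leq L(|v|/K+\ell(T))$. On $E$ we have $\ell(T)^{p+1}\leq\ve^{-2}v^2/T$, so Young's inequality gives
$$
L\,\ell(T)\int_E|v|^p\leq\eta\Phi+C|v|_2^2/T.
$$
If $\ve^{(p-1)/2}\leq\eta$ and $L/K\leq\eta$, we conclude that
\begin{equation}\label{Alow}
\mathcal A\geq(1-3\eta)\Phi-\eta N^2-C|v|_2^2/T.
\end{equation}

{\bf Step 2.} Comparison of $\mathcal A$ and $\mathcal B$.

We claim that, pointwise,
\begin{equation}\label{gh}
|g-h|\leq(2\ve\ell)^p+\frac{2|U|^{p+1}}{K\ell}+C_K\frac{|U-v|}\sig.
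\end{equation}
Suppose first that $h\neq0$. If $|U|\leq2K\ell$, then $|g-h|\leq p(2K\ell)^{p-1}|U-v|$. If $|U|>2K\ell$, then $|g-h|\leq2|U|^p\leq|U|^{p+1}/(K\ell)$.

Suppose next that $h=0$. The cases $|U|\leq2\ve\ell$ and $|U|\geq K\ell/2$ are covered by the first two terms of \eqref{gh}. In the remaining case $|U-v|\geq|U|/2$, because $|v|<\ve\ell$ or $|v|>K\ell$. Hence $|g|\leq2(K\ell)^{p-1}|U-v|$, and the claim is proved.

Now insert \eqref{gh} into
$$
|\mathcal A-\mathcal B|\leq\int_0^T\!\!\int_\W|h|\,e^{\sig\Delta}|g-h|\,dx\,d\sig,
$$
and note that $\ell(\sig_-)=|v|/\ve$. The first term of \eqref{gh} contributes at most
$$
(2\ve)^p\int_E|v|^p\int_{\sig_-}^\infty\ell^p\,d\sig\,dx=2^p(p-1)\ve^{p-1}\Phi.
$$
By \eqref{L2}, the second contributes at most
$$
\frac{2L}K\int_E|v|^p\ell(\sig_-)\,dx=\frac{2L}{K\ve}\Phi.
$$
Since $\int_0^T|h|_2^2\,d\sig\leq\int_E|v|^{2p}\sig_+\leq K^{p-1}\Phi$, \eqref{hardy} shows that the third contributes at most $C_K\sqrt{D\Phi}$.

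Choose $\ve$ small and then $K$ large, so that the conditions of Step 1 hold and the first two contributions are each at most $\eta\Phi$. Then
\begin{equation}\label{Bup}
\mathcal B\leq\mathcal A+3\eta\Phi+CD.
\end{equation}

{\bf Step 3.} Conclusion.

By \eqref{AB} and \eqref{Bup}, $\mathcal A\leq N^2+3\eta\Phi+CD$. We also have $|v|_{p+1}^{p+1}\leq\Phi+|v|_2^2/T$. Combining these with \eqref{Alow} gives
$$
(1-6\eta)|v|_{p+1}^{p+1}\leq(1+\eta)N^2+C\big(D+|v|_2^2/T\big).
$$
By \eqref{D}, $|v|_2^2/T\leq2M^3+2D$. If $\eta$ is so small that $(1-6\eta)/(1+\eta)>2/(p+1)$, Lemma \ref{l61} yields assertion (1).

It remains to prove the last sentence of Theorem \ref{t3}. We have $\frac12(|u|_2^2)'\geq-(p+1)J(u)$, so Lemma \ref{l51} shows that $J(u)\geq0$ along global solutions. Hence $D\leq J(u(0))\leq\frac12|\nabla u(0)|_2^2$.\eop

\begin{remark}{\rm
Convexity was used only in Lemma \ref{l62}. The estimate for sign-changing solutions therefore holds on any open set on which \eqref{L1} and \eqref{L2} are available. We do not know whether it holds on every open set when $p\geq p_S$.}
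\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABKQ} N. Ackermann, T. Bartsch, P. Kaplick\'y and P. Quittner, A priori bounds, nodal equilibria and connecting orbits in indefinite superlinear parabolic problems, {\em Trans. Amer. Math. Soc.} 360 (2008), 3493--3539.

\bibitem{AR} A. Ambrosetti and P.H. Rabinowitz, Dual variational methods in critical point theory and applications, {\em J. Funct. Anal.} 14 (1973), 349--381.

\bibitem{Ary} S. Aryan, Soliton resolution for the energy-critical nonlinear heat equation in the radial case, preprint, 2024.

\bibitem{BS} S. Blatt and M. Struwe, An analytic framework for the supercritical Lane--Emden equation and its gradient flow, {\em Int. Math. Res. Not.} (2015), 2342--2385.

\bibitem{CL} T. Cazenave and P.-L. Lions, Solutions globales d'\'equations de la chaleur semi lin\'eaires, {\em Comm. Partial Differential Equations} 9 (1984), 955--978.

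\bibitem{Chang} K.C. Chang, Heat method in nonlinear elliptic equations, in {\em Topological Methods, Variational Methods and Their Applications}, World Scientific, 2003, 65--76.

\bibitem{CDM} C. Cort\'azar, M. del Pino and M. Musso, Green's function and infinite-time bubbling in the critical nonlinear heat equation, {\em J. Eur. Math. Soc.} 22 (2020), 283--344.

\bibitem{Dav} E.B. Davies, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{Fila} M. Fila, Boundedness of global solutions of nonlinear diffusion equations, {\em J. Differential Equations} 98 (1992), 226--240.

\bibitem{GS} Th. Gallay and S. Slijep\v cevi\'c, Distribution of energy and convergence to equilibria in extended dissipative systems, {\em J. Dynam. Differential Equations} 27 (2015), 653--682.

\bibitem{Giga} Y. Giga, A bound for global solutions of semilinear heat equations, {\em Comm. Math. Phys.} 103 (1986), 415--421.

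\bibitem{GK} Y. Giga and R.V. Kohn, Characterizing blowup using similarity variables, {\em Indiana Univ. Math. J.} 36 (1987), 1--40.

\bibitem{GMS} Y. Giga, S. Matsui and S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, {\em Indiana Univ. Math. J.} 53 (2004), 483--514.

\bibitem{Hen} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Ish} M. Ishiwata, On bounds for global solutions of semilinear parabolic equations with critical and subcritical Sobolev exponent, {\em Differential Integral Equations} 20 (2007), 1021--1034.

\bibitem{Lev} H.A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+F(u)$, {\em Arch. Rational Mech. Anal.} 51 (1973), 371--386.

\bibitem{LSS} D. Li, G. Shi and X. Song, A linking theory for dynamical systems with applications to PDEs, arXiv:1312.1868.

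\bibitem{Q99} P. Quittner, A priori bounds for global solutions of a semilinear parabolic problem, {\em Acta Math. Univ. Comenian.} 68 (1999), 195--203.

\bibitem{Q03} P. Quittner, Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems, {\em Houston J. Math.} 29 (2003), 757--799.

\bibitem{Q21} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, {\em Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{QS} P. Quittner and Ph. Souplet, {\em Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{QS25} P. Quittner and Ph. Souplet, Threshold, subthreshold and global unbounded solutions of superlinear heat equations, arXiv:2504.11813.

\bibitem{QS26} P. Quittner and Ph. Souplet, Oscillatory blow-up and gradient estimates for semilinear heat equations, arXiv:2608.14257.

\bibitem{Ryb} K.P. Rybakowski, {\em The Homotopy Index and Partial Differential Equations}, Springer, 1987.

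\bibitem{Sch} R. Schweyer, Type II blow-up for the four dimensional energy critical semi linear heat equation, {\em J. Funct. Anal.} 263 (2012), 3922--3983.

\bibitem{Sou} Ph. Souplet, Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\R^n$, {\em J. Funct. Anal.} 272 (2017), 2005--2037.

\bibitem{Wei} F.B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, {\em Israel J. Math.} 38 (1981), 29--40.

\end{thebibliography}

\end{document}
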